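# Truncated shifted twisted Yangians and finite $W$-algebras via one Gauss decomposition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a direct proof of the theorem of Lu, Peng, Tappeiner, Topley and Wang identifying truncated shifted twisted Yangians with finite $W$-algebras. The isomorphism is read off from the Gauss decomposition of a single matrix, linear in the spectral parameter, over a completion of the enveloping algebra. The argument is the same in types B, C and D, and it includes the type D cases which those authors left as a conjecture.

## 1. Introduction

### 1.1. History

Ragoucy and Sorba [RS99] recognized the rectangular finite $W$-algebras of type A as truncated Yangians. Brundan and Kleshchev [BK06] extended this to all nilpotent elements of type A by means of shifted Yangians. In types B, C and D the rectangular case is due to Ragoucy [Ra01] at the Poisson level and to Brown [Br09] at the quantum level. Poisson presentations for other even nilpotent elements were found in [To23, TT24].

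Building on the Drinfeld presentation of [LWZ23], Lu, Peng, Tappeiner, Topley and Wang [LPTTW] defined truncated shifted twisted Yangians. They identified them with finite $W$-algebras in types B and C, and in type D for two Jordan blocks.

Their proof has several stages. Parabolic presentations, a baby comultiplication and Dirac reduction show that the algebra quantizes a Slodowy slice. Its center is then computed with Sklyanin determinants. Finally, the theory of universal equivariant quantizations of symplectic singularities yields an abstract isomorphism, with separate arguments for several families of orbits. The general type D case was left open because one central element could not be constructed.

### 1.2. The isomorphism theorem

We work over $\mathbb C$. Fix a sign $\phi=\pm1$ and a composition $\mu=(\mu_1,\dots,\mu_n)$ of $N$, with even parts if $\phi=-1$. Fix positive integers $p_1\le\dots\le p_n=\ell$ of the same parity, and put $s_a=(p_{a+1}-p_a)/2$. These data amount to a symmetric shift matrix $\sigma$, an admissible shape and a level. Let $\mathscr Y=\mathscr Y^\phi_{N,\ell}(\sigma)$ be the corresponding truncated shifted twisted Yangian, whose definition is recalled in §2.1.

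Put $\epsilon=\phi(-1)^{\ell-1}$. Let $V$ be a space of dimension $\sum_a\mu_ap_a$ with a nondegenerate form satisfying $\langle x,y\rangle=\epsilon\langle y,x\rangle$. Let $\mathfrak g$ be the orthogonal or symplectic Lie algebra of this form. Let $e\in\mathfrak g$ be nilpotent, with $\mu_a$ Jordan blocks of size $p_a$ for each $a$.

**Theorem A.** *There is an algebra isomorphism $\Phi:\mathscr Y\to U(\mathfrak g,e)$ which carries the doubled canonical filtration onto the Kazhdan filtration.*

This is the main theorem of [LPTTW] with its restriction in type D removed. It also settles their conjecture on the center [LPTTW, §12.4].

**Corollary B.** *If $\mathfrak g=\mathfrak{so}_{2m}$, the center of $\mathscr Y$ is a polynomial algebra on generators of canonical degrees $2,4,\dots,2m-2$ and $m$.*

### 1.3. Gauss decomposition of a linear matrix

The generators of $\mathfrak g$ form a matrix $A(u)$, linear in $u$, which solves the reflection equation. We divide a Jordan basis of $V$ into $n+1$ blocks. Blocks $1,\dots,n$ span $\ker e$, and block $0$ holds the remaining vectors. Over a completion of $U(\mathfrak g)$, the matrix $A(u)$ has a Gauss decomposition for these blocks.

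After a normalization, $\Phi$ sends the generators of $\mathscr Y$ to the coefficients of the diagonal components and to the coefficients of negative powers of $u$ in the subdiagonal components. The truncation relations hold because the inverse of block $0$ involves no negative powers of $u$.

From [LPTTW] we take only the definition of $\mathscr Y$ and of its filtration. Beyond the PBW theorem and $\mathfrak{sl}_2$-theory, the proof of Theorem A uses the evaluation homomorphism of the twisted Yangian and two general facts from [GG02], stated in §4.1 and §2.2.

The closest earlier construction is the Lax operator of De Sole, Kac and Valeri [DSKV18]. It is a quasideterminant of essentially the same matrix, studied in a localized Rees algebra and attached to the largest Jordan blocks. Brown [Br24] used variants of it to find generators of the even finite $W$-algebras of types B, C and D. For type A see [DSFV18, DG26], and compare [FPT20] for antidominant shifts.

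Several other ingredients are borrowed. Our completion is a variant of those in [Lo10, DSKV18]. Lemma 4.2 constructs a lift matrix in the sense of [BK08, Go09]. The identities of Section 3 were found for the twisted Yangian in [LWZ23, LPTTW]; we derive them again by a shorter calculation, keeping an index contraction from [LPTTW, §5]. The spanning argument of §5.1 follows the pattern of [BK05, LPTTW, TT24]. The main new step is Proposition 4.3, which places the Gauss components for all Jordan blocks in $U(\mathfrak g,e)$.

### 1.4. Organization

Section 2 introduces the two algebras and the completion. Section 3 derives the relations among Gauss components. Section 4 constructs $\Phi$, and Section 5 proves that it is a filtered isomorphism.

## 2. Preliminaries

This section fixes the definitions and the ring in which we shall compute.

### 2.1. Truncated shifted twisted Yangians

Divide $\{1,\dots,N\}$ into consecutive intervals $I_1,\dots,I_n$ of sizes $\mu_1,\dots,\mu_n$. If $\phi=1$, put $i'=i$ and $J=1$. If $\phi=-1$, let $i\mapsto i'$ exchange $2k-1$ and $2k$, and let $J$ have nonzero entries $J_{i'i}=(-1)^i$. Thus $J^{\mathsf T}=\phi J$. Write $J_a$ for the diagonal blocks of $J$.

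We use divided differences
$$f[x,y]=\frac{f(x)-f(y)}{x-y}.$$
The sign $\doteq$ means equality of the coefficients of all monomials in which every variable has a negative exponent. The *quaternary relation* for a matrix $S(u)$ is
$$\begin{aligned}{}[S_{ij}(u),S_{kl}(v)]={}&\frac{S_{kj}(u)S_{il}(v)-S_{kj}(v)S_{il}(u)}{u-v}-\frac{S_{ik}(u)S_{jl}(v)-S_{ki}(v)S_{lj}(u)}{u+v}\\&+\frac{S_{ki}(u)S_{jl}(v)-S_{ki}(v)S_{jl}(u)}{u^2-v^2}.\end{aligned}\tag{Q}$$

The generators of $\mathscr Y$ are the coefficients of the $I_a\times I_a$ and $I_{a+1}\times I_a$ matrices
$$H_a(u)=J_a+\sum_{r\ge1}H_a^{(r)}u^{-r},\qquad B_a(u)=\sum_{r\ge1}B_a^{(r+s_a)}u^{-r}.$$
Put $\widetilde H_a=H_a^{-1}$ and
$$Z_{a;jlki}(u)=(-u^2)^{s_a}\,\widetilde H_{a;jl}(u-\tfrac{\mu_a}2)\,H_{a+1;ki}(u).$$
Let $\gamma(u)=u^{p_1}$ for even $\ell$, and $\gamma(u)=u^{p_1-1}(u+\frac\phi2)$ for odd $\ell$.

**Definition 2.1.** The algebra $\mathscr Y$ has the following defining relations.

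**(R1)** Each $H_a$ satisfies (Q) with $\doteq$, the denominators being expanded in powers of $v/u$.

**(R2)** The coefficients of $H_a$ commute with those of $H_b$ for $a\ne b$, and with those of $B_b$ for $a\ne b,b+1$. The coefficients of $B_a$ and $B_b$ commute for $|a-b|>1$.

**(R3)**
$$[H_{a;ij}(u),B_{a;kl}(v)]=\delta_{il}\sum_qB_{a;kq}[u+\tfrac{\mu_a}2,v]H_{a;qj}(u)+\delta_{jl}\sum_qH_{a;iq}(u)B_{a;kq}[-u-\tfrac{\mu_a}2,v].$$

**(R4)**
$$[H_{a+1;ij}(u),B_{a;kl}(v)]=-H_{a+1;ik}(u)B_{a;jl}[-u,v]-B_{a;il}[u,v]H_{a+1;kj}(u).$$

**(R5)**
$$[B_{a;ij}(u),B_{a;kl}(v)]\doteq Z_{a;jlki}[-u,v]-(u-v)B_{a;kj}[u,v]B_{a;il}[u,v].$$

**(R6)** We have $[B_{a;ij}(u),B_{a+1;kl}(v)]=0$ for $i\ne l$, and
$$(u-v-\tfrac{\mu_{a+1}}2)[B_{a;ij}(u),B_{a+1;ki}(v)]\doteq-\sum_qB_{a;qj}(u)B_{a+1;kq}(v).$$

**(R7)** If $I_{a+1}=\{q\}$, put $\Theta(t)=B_{a;qj}[u,\frac12-t]\,Z_{a+1;qqlk}(t)$. With $\operatorname{Sym}$ denoting the sum over both orders of $v,w$,
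$$\operatorname{Sym}\,[[B_{a;qj}(u),B_{a+1;kq}(v)],B_{a+1;lq}(w)]\doteq-\operatorname{Sym}\Theta[-v,w].$$

**(R8)** If $I_{a+1}=\{q\}$, put $\Theta'(t)=B_{a+1;jq}[u,\frac12-t]\,Z_{a;lkqq}(-t)$. Then
$$\operatorname{Sym}\,[[B_{a+1;jq}(u),B_{a;qk}(v)],B_{a;ql}(w)]\doteq-\operatorname{Sym}\Theta'[-v,w].$$

**(R9)** The series $H_{1;11'}(u)+\phi H_{1;1'1}(u)$ is even, and $Z_{a;i'ijj'}(u)+Z_{a;ii'j'j}(u)$ contains no positive odd power of $u$.

**(R10)** The matrix $\gamma(u)H_1(u)$ is polynomial. If $\ell$ is even, $\mu_1=1$ and $n>1$, the coefficient of $u^{-1}$ in $B_1(u+\frac12)\gamma(u)H_1(u)$ is zero.

**Remark 2.2.** This is the definition of [LPTTW] written with generating series. Our $H_a$ is their $H_a$ multiplied on the right by $J_a$, which absorbs the signs and primes in their type AII commutation relations. The coefficient of $v^{-r}$ in $B_a[x,v]$ is $-\sum_{t\ge0}B_a^{(r+s_a+t)}x^{-t-1}$. With this rule, (R1)–(R8) expand to their relations (4.3)–(4.9), the factor $(-u^2)^{s_a}$ accounting for the shifted superscripts. Relation (R9) consists of their (4.1) and the $Z$-relations of their §8, and (R10) lists the generators of their truncation ideal.

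We have omitted their Serre relations for $\mu_{a+1}>1$, which are redundant. These concern $\operatorname{Sym}[[x,y],y']$ with indices for which $[x,y']=0$ by (R6). That expression is zero if also $[x,y]=0$. In the remaining case it equals $[x,\operatorname{Sym}[y,y']]$, and (R5) gives the prescribed value.

Fix one index $k$ in each block. Put $B_{a+1,a}=B_a$, and for $c>a+1$ and $r>(p_c-p_a)/2$ put
$$B^{(r)}_{c,a;ij}=[B_{c-1;ik}^{(s_{c-1}+1)},B_{c-1,a;kj}^{(r-s_{c-1})}].$$
The *canonical filtration* is defined as in [LPTTW, §§11.3, 11.5]: $\mathrm F_d\mathscr Y$ is spanned by the products of elements $H^{(r)}_{a;ij}$ and $B^{(r)}_{c,a;ij}$ whose superscripts add up to at most $d$.

### 2.2. Finite $W$-algebras

Include $e$ in an $\mathfrak{sl}_2$-triple. Grade $V$ and $\mathfrak g$ by half the eigenvalues of its semisimple element. Then $\mathfrak g=\bigoplus_{r\in\mathbb Z}\mathfrak g_r$ and $e\in\mathfrak g_1$. Put
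$$\mathfrak m=\mathfrak g_{<0},\qquad \mathfrak p=\mathfrak g_{\ge0},\qquad \chi(x)=\tfrac12\operatorname{tr}(ex),\qquad \dot x=x-\chi(x).$$
Identify $Q=U(\mathfrak g)/U(\mathfrak g)\{\dot x:x\in\mathfrak m\}$ with $U(\mathfrak p)$, and let $x\in\mathfrak m$ act on $Q$ as left multiplication by $\dot x$. The finite $W$-algebra is $W=U(\mathfrak g,e)=Q^{\mathfrak m}$. It is a subalgebra of $U(\mathfrak p)$, and right multiplication by $W$ commutes with the action of $U(\mathfrak g)$ on $Q$.

Give $\mathfrak g_r$ *degree* $r+1$, which is half its Kazhdan degree. This filters $Q$ and $W$, and commutators in $U(\mathfrak p)$ lower the degree by one. We use two facts from [GG02, Theorem 4.1 and Proposition 5.1], both trivial for $e=0$.

**(W1)** $\operatorname{gr}W\cong S(\mathfrak g^e)$ as graded algebras, with $\mathfrak g^e\cap\mathfrak g_r$ in degree $r+1$.

**(W2)** $H^1(\mathfrak m,\operatorname{gr}Q)=0$.

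### 2.3. A completion

Choose an ordered homogeneous basis of $\mathfrak g$ in which the elements of $\mathfrak m$ come last. A *term* is a product $u^av^bw^c\dot x_1\cdots\dot x_k$, where $a,b,c\in\mathbb Z$ and $x_1\le\dots\le x_k$ are basis elements. Its *degree* is $a+b+c+\sum\deg x_t$, and its *weight* is its degree minus $k/2$.

Let $\widehat U$ consist of the formal linear combinations of terms whose degrees are bounded above and which contain only finitely many terms above any given weight. If $z=[x,y]$, then $[\dot x,\dot y]=\dot z+\chi(z)$, and the scalar occurs only when $\dot x\dot y$ has degree $1$ and weight $0$. Reordering therefore raises neither degree nor weight, so $\widehat U$ is a ring with $u,v,w$ central.

Substitutions such as $u\mapsto\pm u+c$ and $u\mapsto\pm v+c$, expanded in decreasing powers, are ring homomorphisms. Divided differences are defined term by term. Inspection of the top weight shows that $u\pm v+c$ is not a zero divisor, so we may invert such elements during a calculation.

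Let $\bar x$ be obtained from $x\in\widehat U$ by deleting the terms with a factor from $\mathfrak m$, and write $x\equiv y$ if $\bar x=\bar y$. Let $\widehat W$ be the subring in which the coefficient of each $u^av^bw^c$ lies in $W$. Congruences may be multiplied on the left by $\widehat U$ and on the right by $\widehat W$. In particular,
$$\overline{xy}=\bar x\,\bar y\qquad\text{if }\bar y\in\widehat W.\tag{2.1}$$

Now let $x\in\widehat U$ involve only the variable $u$. We say that $x$ has *type* $d$ if all its terms have degree at most $d$. Its terms of weight $d$ and $d-\frac12$ then have the forms $u^d$ and $u^{d-r-1}\dot y$ with $y\in\mathfrak g_r$. They make up the *scalar part* and the *linear part* of $x$. Types add under multiplication, and these two parts multiply like a value and a first derivative. Neither is changed by a shift $u\mapsto u+c$.

Call $x$ *entire* if it has no negative powers of $u$. Nonconstant monomials in $U(\mathfrak p)$ have positive degree. Hence, for $x$ entire of type $d$,
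$$\bar x=0\ \text{ if }d<0,\qquad \bar x\text{ is the scalar part of }x\ \text{ if }d=0.\tag{2.2}$$

**Lemma 2.3.** *Let $G$ be a square matrix with entries $G_{\alpha\beta}$ of type $d_\alpha+d_\beta$. If its scalar part $G^0$ has nonzero determinant, then $G$ has the inverse*
$$G^{-1}=\sum_{k\ge0}\bigl(1-(G^0)^{-1}G\bigr)^k(G^0)^{-1},$$
*with entries of type $-d_\alpha-d_\beta$.*

*Proof.* The determinant of $G^0$ is a monomial in $u$. The $(\alpha,\beta)$ entry of the $k$-th summand has type $-d_\alpha-d_\beta$ and weights at most $-d_\alpha-d_\beta-k/2$, so the series converges. ∎

## 3. Gauss decomposition and parabolic relations

In this section we derive the relations among the Gauss components of an arbitrary solution of (Q). They all come from one formula for the effect of a derivation on a Gauss decomposition.

### 3.1. The formulation

Let $S(u)$ be a matrix over $\widehat U$ which involves only $u$ and satisfies (Q). Divide its indices into consecutive blocks $I_a$ of sizes $\mu_a$, and let $m_a$ be the total size of the blocks up to and including $I_a$. Suppose that $S=FDE$, where $D$ is block diagonal and invertible, and $F$ and $E$ are block lower and upper unitriangular. Put
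$$\mathcal H_a(u)=D_a(u-\tfrac{m_{a-1}}2),\qquad \mathcal B_a(u)=F_{a+1,a}(u-\tfrac{m_a}2),$$
$$\mathcal Z_{a;jlki}(u)=\widetilde{\mathcal H}_{a;jl}(u-\tfrac{\mu_a}2)\,\mathcal H_{a+1;ki}(u),\qquad\text{where }\widetilde{\mathcal H}_a=\mathcal H_a^{-1}.$$

**Proposition 3.1.** *The series $\mathcal H,\mathcal B,\mathcal Z$ satisfy* (R2)–(R8)*, and each $\mathcal H_a$ satisfies* (Q) *exactly. Moreover, $\mathcal Z_{a;jlki}(u)+\mathcal Z_{a;ljik}(u)$ is even.*

The proof occupies the rest of the section. We begin with a standard reduction. Let $\mathsf e_{ij}$ be the matrix units, and put
$$R(x)=1-x^{-1}\sum\mathsf e_{ij}\otimes\mathsf e_{ji},\qquad R'(x)=1-x^{-1}\sum\mathsf e_{ij}\otimes\mathsf e_{ij}.$$
Then (Q) reads
$$R(u-v)S_1(u)R'(-u-v)S_2(v)=S_2(v)R'(-u-v)S_1(u)R(u-v).$$
If $S$ has size $\nu$, then $R'(x)^{-1}=R'(\nu-x)$, and $R(x)^{-1}$ is proportional to $R(-x)$. Inverting both sides shows that
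$$S^\vee(u)=S(-u-\tfrac\nu2)^{-1}$$
is again a solution. Principal submatrices of a solution are also solutions.

Let $D'$ be the Schur complement of an initial group of blocks, of total size $m$. Since $(D')^{-1}$ is a principal submatrix of $S^{-1}$, inverting twice shows that $D'(u-\frac m2)$ is a solution. We may therefore eliminate initial blocks and delete final ones without changing the remaining $\mathcal H_a$ and $\mathcal B_a$. In particular, each $\mathcal H_a$ satisfies (Q).

### 3.2. Relations for two blocks

For two blocks $I,I'$ with $|I|=m$, write
$$S=\begin{pmatrix}D&DE\\FD&D'+FDE\end{pmatrix},\qquad\rho=(-F,\ 1),\qquad\rho'=\binom{-E}{1}.$$
Then $\rho S=(0,D')$ and $S\rho'=\binom0{D'}$. For any derivation $\partial$ we obtain $(\partial F)D=\rho(\partial S)\binom10$ and $\partial D'=\rho(\partial S)\rho'$. Hence, if $\partial S=\Lambda S-S\Lambda'$, then
$$\partial F=\rho\Lambda\binom1F-(0,D')\Lambda'\binom{D^{-1}}0,\qquad \partial D'=\rho\Lambda\binom0{D'}-(0,D')\Lambda'\rho'.\tag{3.1}$$

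Relation (Q) says that $\partial=\operatorname{ad}S_{ij}(u)$ acts on $S(v)$ in this way, with
$$\Lambda=K\mathsf e_{ji}+K'\mathsf e_{ij},\qquad\Lambda'=\mathsf e_{ji}K+\mathsf e_{ij}K',\qquad K=\frac{S(u)}{u-v},\qquad K'=\frac{K-S(u)^{\mathsf T}}{u+v}.$$
Put $G=\rho(v)K$ and $G'=\rho(v)K'$. In this subsection $q$ runs over $I$.

*The case $i,j\in I$.* Formula (3.1) gives $[D_{ij}(u),D'(v)]=0$. Applied to each cut between consecutive blocks of the original matrix, this proves (R2). The formula also gives
$$[D_{ij}(u),F_{kl}(v)]=\delta_{il}G_{kj}+\delta_{jl}G'_{ki},\qquad G_{kj}=\bigl(F[u,v]D(u)\bigr)_{kj}.\tag{3.2}$$
Summing over $j=l$ yields $\sum_q[D_{iq}(u),F_{kq}(v)]=G_{ki}+mG'_{ki}$. By the definition of $K'$,
$$(u+v)G'_{ki}=G_{ki}+\sum_qF_{kq}(v)D_{iq}(u)-\sum_qD_{iq}(u)E_{qk}(u).$$
Combining the last two identities, we find
$$(u+v+m)G'_{ki}=\sum_qD_{iq}(u)\bigl(F_{kq}(v)-E_{qk}(u)\bigr).$$
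Multiply by $u^2-v^2$ and set $v$ equal to $u^*=-u-m$. This gives the first of the following identities, and the second follows:
$$E(u)=F(u^*)^{\mathsf T},\qquad G'_{ki}=\sum_qD_{iq}(u)F_{kq}[u^*,v].\tag{3.3}$$
Now (3.2) is (R3).

*The case $i\in I$, $j\in I'$.* Compute $[S_{ij}(u),F_{kl}(v)]$ once by (3.1), and once by (3.2) using $S_{ij}=(DE)_{ij}$. We get
$$\begin{aligned}&\delta_{il}G_{kj}+G'_{ki}F_{jl}(v)-\frac{D'_{kj}(v)\bigl(D(u)D(v)^{-1}\bigr)_{il}}{u-v}\\&\qquad=\sum_qD_{iq}(u)[E_{qj}(u),F_{kl}(v)]+\delta_{il}\sum_qG_{kq}E_{qj}(u)+G'_{ki}E_{lj}(u).\end{aligned}$$
Here $G\rho'(u)=D'(u)/(u-v)$. Insert (3.3) and multiply on the left by $D(u)^{-1}$. With $\zeta=(D^{-1})_{il}D'_{kj}$, the result is
$$[F_{ji}(u^*),F_{kl}(v)]=\zeta[u,v]+F_{ki}[u^*,v]\bigl(F_{jl}(v)-F_{jl}(u^*)\bigr).$$
Replacing $(u,v)$ by $(-u-\frac m2,v-\frac m2)$ gives (R5) as an exact equality. At $v=u$, antisymmetry of the commutator then gives $(\mathcal Z_{a;jlki}+\mathcal Z_{a;ljik})[-u,u]=0$, which is the evenness assertion.

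### 3.3. Duality

Take the blocks of $S^\vee$ in reverse order. By $S^{-1}=E^{-1}D^{-1}F^{-1}$ and (3.3), passing from $S$ to $S^\vee$ makes the replacements
$$\mathcal H_a(u)\to\widetilde{\mathcal H}_a(-u-\tfrac{\mu_a}2),\qquad\mathcal B_a(u)\to-\mathcal B_a(u)^{\mathsf T},\qquad\mathcal Z_{a;jlki}(u)\to\mathcal Z_{a;kijl}(-u).$$
Thus (R7) for $S^\vee$ is (R8) for $S$. Relation (R3) for $S^\vee$ reads
$$[\widetilde{\mathcal H}_{a+1;ij}(u),\mathcal B_{a;kl}(v)]=\delta_{ik}\sum_q\mathcal B_{a;ql}[-u,v]\widetilde{\mathcal H}_{a+1;qj}(u)+\delta_{jk}\sum_q\widetilde{\mathcal H}_{a+1;iq}(u)\mathcal B_{a;ql}[u,v].$$
Multiplying by $\mathcal H_{a+1}(u)$ on both sides gives (R4).

### 3.4. Relations for three blocks

It remains to prove (R6) and (R7) for three blocks $I_1,I_2,I_3$. Put $m=\mu_2$ and merge $I_2$ with $I_3$. For this two-block decomposition, let $x(u)=(x_i(u))_{i\in I_2\cup I_3}$ be the $j$-th column of $\mathcal B$, and let $S'$ be the second diagonal series. Thus $x_q=\mathcal B_{1;qj}$ for $q\in I_2$.

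With $\mathsf e_i$ the $i$-th unit column, (R4) says
$$[x_i(u),S'(t)]=x[u,t]\,\mathsf e_i^{\mathsf T}S'(t)+S'(t)\,\mathsf e_i\,x[u,-t]^{\mathsf T}.$$
For $t=v-\frac m2$, the Gauss components $D,F,D'$ of $S'(t)$ are $\mathcal H_2(t),\mathcal B_2(v),\mathcal H_3(v)$. Let $q$ run over $I_2$, write $y=\mathcal B_2$, and put
$$C_k(v)=x_k[u,v-\tfrac m2]-\sum_qy_{kq}(v)\,x_q[u,v-\tfrac m2].$$
Then (3.1) gives
$$[x_i(u),y_{kl}(v)]=\begin{cases}\delta_{il}C_k(v),&i\in I_2,\\ C_k(v)y_{il}(v)+\sum_qx_q[u,\frac m2-v]\,\mathcal Z_{2;qlki}(v),&i\in I_3.\end{cases}\tag{3.4}$$

Write $\sim$ for equality modulo terms independent of $u$. By definition, $(u-v+\frac m2)C_k(v)\sim x_k(u)-\sum_qy_{kq}(v)x_q(u)$. Reordering the products by (3.4), we obtain
$$(u-v-\tfrac m2)C_k(v)\sim x_k(u)-\sum_qx_q(u)y_{kq}(v).\tag{3.5}$$
Equations (3.4) and (3.5) prove (R6).

Now let $I_2=\{q\}$. Abbreviate $y_k=y_{kq}$, $\mathcal Z=\mathcal Z_{2;qqlk}$ and $\lambda=u-v-\frac12$, and let $\Theta(t)=x_q[u,\frac12-t]\mathcal Z(t)$. Bracket (3.5) with $y_l(w)$, using (3.4) and the exact form of (R5):
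$$\begin{aligned}\lambda\,[C_k(v),y_l(w)]\sim{}&\Bigl((w-v)C_l(w)+x_q(u)\bigl(y_l(v)-y_l(w)\bigr)\Bigr)y_k[v,w]\\&+\Theta(w)-x_q(u)\mathcal Z[-v,w].\end{aligned}$$
By (3.5), the large parenthesis is $\sim\lambda(C_l(w)-C_l(v))$. Taking the divided difference of $(u+t-\frac12)\Theta(t)\sim x_q(u)\mathcal Z(t)$ at $t=-v,w$ shows that the second line is $\sim-\lambda\Theta[-v,w]$.

A multiple of $\lambda$ which is independent of $u$ vanishes, as one sees by setting $u=v+\frac12$. Hence
$$[C_k(v),y_l(w)]=\bigl(C_l(w)-C_l(v)\bigr)y_k[v,w]-\Theta[-v,w].$$
The first term on the right is antisymmetric in $v,w$. This proves (R7), and with it Proposition 3.1. ∎

## 4. A homomorphism to the finite $W$-algebra

In this section we apply Proposition 3.1 to the matrix of generators of $\mathfrak g$ and construct $\Phi$.

### 4.1. The linear matrix

Put $\eta_a=(-1)^{s_1+\dots+s_{a-1}}$. On the lowest weight vectors of the $p$-dimensional $\mathfrak{sl}_2$-submodules of $V$, the form $\langle e^{p-1}x,y\rangle$ is nondegenerate and $\phi$-symmetric. We can therefore choose lowest weight vectors $\xi_1,\dots,\xi_N$ such that the vectors $e^t\xi_i$, for $i\in I_a$ and $0\le t<p_a$, form a basis of $V$ and
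$$\langle e^t\xi_i,\xi_j\rangle=\delta_{t,p_a-1}\,\eta_aJ_{ij}.$$

Put $\omega_i=e^{p_a-1}\xi_i$ for $i\in I_a$. Label the other basis vectors $\omega_\alpha$ by a set $I_0$ of size $\mu_0$, placed before $I_1$. This set is empty exactly when $\ell=1$. For any basis vector $\omega_\alpha\in V_t$ put $d_\alpha=t+\frac12$, so that $d_i=p_a/2$ for $i\in I_a$.

The Lie algebra $\mathfrak g$ is spanned by the operators
$$X(x,y):z\mapsto\langle z,y\rangle x-\langle x,z\rangle y,$$
and $\chi(X(x,y))=\langle ex,y\rangle$. Define
$$A(u)=(u+\tfrac\epsilon2)g+X,\qquad g_{\alpha\beta}=\langle\omega_\alpha,\omega_\beta\rangle,\qquad X_{\alpha\beta}=X(\omega_\alpha,\omega_\beta).$$
The matrix $A(u)$ satisfies (Q). Up to the factor $u+\frac\epsilon2$, this is the evaluation homomorphism of the twisted Yangian [Mol07, §2.1].

The entry $A_{\alpha\beta}$ has type $d_\alpha+d_\beta$, and its scalar part is
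$$A^0_{\alpha\beta}=\langle(u+e)\omega_\alpha,\omega_\beta\rangle=\langle\omega_\alpha,(u-e)\omega_\beta\rangle.$$
For $i\in I_a$ put $\omega_i(u)=\sum_{t=0}^{p_a-1}u^{p_a-1-t}e^t\xi_i$, so that
$$(u-e)\omega_i(u)=u^{p_a}\xi_i.\tag{4.1}$$
Define $f^r_{ij}\in\mathfrak g_r$ by
$$X(\omega_i(-u),\omega_j(u))=\sum_rf_{ij}^r\,u^{d_i+d_j-1-r}.$$
Below, the subscripts $0$ and $*$ refer to $I_0$ and its complement.

**Lemma 4.1.** *The block $A_{00}$ has an entire inverse, so $S=A_{**}-A_{*0}A_{00}^{-1}A_{0*}$ is entire. The matrix $A$ has a Gauss decomposition for $I_0,\dots,I_n$. For $a\ge1$:*

1. *$\mathcal H_a$ has type $p_a$ and scalar part $\eta_aJ_au^{p_a}$, and $\mathcal B_a$ has type $s_a$;*
2. *the $(i,j)$ entries of $\mathcal H_a$ and of $\eta_au^{p_a}\mathcal B_aJ_a$ have linear part $\sum_r\dot f^r_{ij}u^{d_i+d_j-1-r}$.*

*Proof.* The vectors indexed by $I_0$ span a complement $V^\circ$ to $\ker e$, on which $\langle ex,y\rangle$ is nondegenerate. Thus the monomial $\det A^0_{00}$ is nonzero at $u=0$, and is constant. So $(A_{00}^0)^{-1}$ is polynomial, and Lemma 2.3 gives an entire inverse of $A_{00}$.

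Each $\xi_j$ is orthogonal to $V^\circ$. By (4.1), the vectors $\omega_i(-u)$ and $\omega_j(u)$ are therefore left and right orthogonal to $V^\circ$ for the form $A^0$. They are the rows of $\rho$ and the columns of $\rho'$ for the matrix $A^0$, in the notation of §3.2.

The identities $D'=\rho S\rho'$ and $\partial D'=\rho(\partial S)\rho'$ of that subsection now compute our Schur complement to first order. For $j\in I_a$, the entry $S_{ij}$ has scalar part $\eta_aJ_{ij}u^{p_a}$ and the linear part displayed in (2). The scalar part is block diagonal and invertible, so Lemma 2.3 lets us continue the elimination. To first order, $D_a=S_{aa}$ and $F_{a+1,a}=S_{a+1,a}S_{aa}^{-1}$. ∎

### 4.2. Invariance

We shall compare $A$ with a matrix of the same form whose entries lie in $W[u]$.

**Lemma 4.2.** *There are a matrix $P$ over $U(\mathfrak p)$ and a matrix $A^W$ over $W[u]$ such that*
$$AP\equiv gPg^{-1}A^W.$$
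*The entries $P_{\alpha\beta}$ and $A^W_{\alpha\beta}$ have types $d_\beta-d_\alpha$ and $d_\alpha+d_\beta$, and the scalar parts of $P$ and $A^W$ are $1$ and $A^0$.*

*Proof.* Filter the $\mathfrak m$-module $V\otimes Q$ by giving $\omega_\alpha$ degree $d_\alpha$. Fix $\beta$, and let $V'$ be spanned by the $\omega_\alpha$ with $d_\alpha<d_\beta$. The composition factors of the $\mathfrak m$-module $V'$ are trivial, so (W2) gives $H^1(\mathfrak m,V'\otimes\operatorname{gr}Q)=0$.

The cocycle $x\mapsto x\omega_\beta\otimes1$ takes values in $V'\otimes Q$ and sends $\mathfrak g_{-k}$ to degree $d_\beta-k$. By descending induction on degree, it is the coboundary of an element of $V'\otimes Q$ of degree at most $d_\beta$. Subtracting that element from $\omega_\beta\otimes1$ gives an invariant
$$t_\beta=\sum_\alpha\omega_\alpha\otimes P_{\alpha\beta},\qquad \deg P_{\alpha\beta}\le d_\beta-d_\alpha,\qquad P_{\alpha\beta}=\delta_{\alpha\beta}\ \text{ if }d_\alpha\ge d_\beta.$$

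For any invariant, the highest component in the grading of $V$ lies in $V\otimes W$. Subtracting and repeating, we see that the $t_\beta$ span $(V\otimes Q)^{\mathfrak m}$ as a right $W$-module.

Since $(x,y)\mapsto X(x,y)$ is $\mathfrak g$-equivariant, the matrix $g^{-1}X$ defines an operator on $V\otimes Q$ commuting with $\mathfrak m$. Hence $g^{-1}XP\equiv P\Xi$ for a matrix $\Xi$ over $W$. The formula $\Xi=P^{-1}\overline{g^{-1}XP}$ shows that $\Xi$ has the same types and scalar part as $g^{-1}X$. Take $A^W=g(u+\frac\epsilon2+\Xi)$. ∎

Write $\mathcal B_a=\mathcal B_a^++\mathcal B_a^-$, where $\mathcal B^-_a$ collects the negative powers of $u$.

**Proposition 4.3.** *For $a\ge1$, the entries of $\mathcal H_a$, $\widetilde{\mathcal H}_a$ and $\mathcal B_a^-$ are congruent to elements of $\widehat W$.*

*Proof.* Except for its statement on linear parts, Lemma 4.1 applies to $A^W$ over $\widehat W$ with the same proof. Write the two Schur complements as $S=FDE$ and $S^W=F^WD^WE^W$.

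Multiply the congruence of Lemma 4.2 on the left by $\rho=(-A_{*0}A_{00}^{-1},\,1)$ and on the right by $\rho'=\binom{-(A^W_{00})^{-1}A^W_{0*}}{1}$. This gives
$$SP^+\equiv P^-S^W,\qquad P^+=(0,1)P\rho',\qquad P^-=\overline{\rho\,gPg^{-1}\tbinom01}.$$
Both $P^\pm$ are entire, with coefficients in $U(\mathfrak p)$ and scalar part $1$. Their $(i,j)$ entries have types $d_j-d_i$ and $d_i-d_j$ respectively. By (2.2), $P^+$ is block upper unitriangular and $P^-$ is block lower unitriangular.

Now rewrite the congruence as
$$D\,EP^+(E^W)^{-1}\equiv F^{-1}P^-F^W\,D^W.$$
The left side is block upper triangular with diagonal $D$, and the right side is block lower triangular with diagonal $D^W$. Hence both are congruent to $D$ and to $D^W$. It follows that
$$D\equiv D^W,\qquad D^{-1}\equiv(D^W)^{-1},\qquad F\equiv P^-F^W.$$
In particular $F_{a+1,a}\equiv P^-_{a+1,a}+F^W_{a+1,a}$. The first summand is entire and stays so after a shift of $u$, so it does not contribute to $\mathcal B^-_a$. ∎

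### 4.3. The homomorphism

Define $\gamma_1=\gamma$ and $\gamma_{a+1}(u)=(-u^2)^{s_a}\gamma_a(u-\frac{\mu_a}2)$. The polynomial $\gamma_a$ has leading term $\eta_au^{p_a}$.

**Proposition 4.4.** *There is a homomorphism $\Phi:\mathscr Y\to W$ given by*
$$H_a(u)\mapsto\gamma_a(u)^{-1}\,\overline{\mathcal H_a(u)},\qquad B_a(u)\mapsto\overline{\mathcal B_a^-(u)}.$$
*The images of $H^{(r)}_{a;ij}$ and $B^{(r)}_{a;ij}$ have degree at most $r$.*

*Proof.* Both series have coefficients in $W$, by Proposition 4.3. The first has type $0$ and scalar part $J_a$, and the second has type $s_a$. They therefore have the required form and satisfy the degree bounds. The recursion for $\gamma_a$ makes the image of $Z_a$ equal to $\overline{\mathcal Z_a}$.

*Relations (R1)–(R8).* The relations of Proposition 3.1 remain true with $\mathcal B^-$ in place of $\mathcal B$. For the vanishing commutators this is clear. For the others, note that $\mathcal B^+[u,v]$ has no negative power of either variable, while $\mathcal B^-[u,v]$ has only negative powers of both.

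In (R3) and (R4), keep the terms with a negative power of $v$. In the relations written with $\doteq$, no expression containing $\mathcal B^+$ contributes. For the mixed products in (R5) this follows from $(u-v)\mathcal B^-[u,v]=\mathcal B^-(u)-\mathcal B^-(v)$.

Now apply the bar, which is multiplicative on all the factors by (2.1). The scalars $\gamma_a$ cancel from (R1)–(R4).

*Relation (R10).* The matrices
$$\mathcal H_1(u)=S_{11}(u-\tfrac{\mu_0}2),\qquad\mathcal B_1(u+\tfrac{\mu_1}2)\mathcal H_1(u)=S_{21}(u-\tfrac{\mu_0}2)$$
are shifted blocks of $S$, so they are entire. So is $\mathcal B_1^+(u+\frac{\mu_1}2)\mathcal H_1(u)$. Subtracting and applying the bar proves (R10).

*Relation (R9).* The condition on $Z_a$ follows from Proposition 3.1. For a matrix $G$ write $G^\phi=G+\phi G^{\mathsf T}$. We show that $\gamma^{-1}\overline{\mathcal H_1^\phi}$ is even. If $\ell=1$, it equals $2J_1$.

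Suppose $\ell\ge2$, and put $T(u)=A_{00}(-u-\frac{\mu_0}2)^{-1}$. This is an entire solution of (Q). Its scalar part is
$$(\kappa-ug_{00})^{-1}=\kappa^{-1}+u\,\kappa^{-1}g_{00}\kappa^{-1}+\cdots,\qquad \kappa=\chi(X_{00}).$$
The two displayed coefficients are $(-\epsilon)$-symmetric and $\epsilon$-symmetric respectively, and the second is nonzero if $\ell\ge3$. Since $\phi=\epsilon(-1)^{\ell-1}$, it follows that $\overline{T^\phi}\ne0$.

Clearing denominators in (Q) and setting $v=-u$ gives
$$\bigl(2uT_{ik}(u)-T_{ki}(u)\bigr)T_{jl}(-u)=T_{ki}(-u)\bigl(2uT_{lj}(u)-T_{jl}(u)\bigr).$$
Choose $j,l$ with $c=(\kappa^{-1})_{jl}\ne0$. Then $d_j+d_l=0$, so (2.2) gives $T_{jl}\equiv c$ and $T_{lj}\equiv-\epsilon c$. Hence
$$(2\phi u-1)\,T^\phi(u)\equiv-(2\epsilon u+1)\,T^\phi(-u).$$
For either parity of $\ell$, this says that $\gamma(u)\overline{T^\phi(-u)}$ is even.

Finally, $\mathcal Z_{0;jlki}(u)=T_{jl}(-u)\mathcal H_{1;ki}(u)$. The evenness assertion of Proposition 3.1 for $a=0$ shows that every product $T^\phi_{jl}(-u)\mathcal H^\phi_{1;ki}(u)$ is even. Apply the bar, and cancel a nonzero entry of $\gamma(u)\overline{T^\phi(-u)}$ in the domain $U(\mathfrak p)((u^{-1}))$. We conclude that $\gamma^{-1}\overline{\mathcal H_1^\phi}$ is even. ∎

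## 5. PBW bases and the isomorphism

In this section we bound the size of $\mathscr Y$ from its relations and compare the bound with $\mathfrak g^e$.

Let $\mathcal T$ be the set of triples $(i,j,r)$ with $1\le j\le i\le N$ and $d_i-d_j\le r<d_i+d_j$, subject to $\phi(-1)^r=-1$ when $i=j$. For such a triple, with $i\in I_c$ and $j\in I_a$, let $Y^r_{ij}$ be $H^{(r+1)}_{a;ij}$ if $c=a$, and $B^{(r+1)}_{c,a;ij}$ if $c>a$.

### 5.1. A spanning set

The *loop filtration* on $\mathscr Y$ places $H_{a;ij}^{(r+1)}$ and $B_{a;ij}^{(r+1)}$ in degree $r$. Their symbols $h^r_{a;ij}$ ($r\ge0$) and $b^r_{a;ij}$ ($r\ge s_a$) generate the associated graded algebra $\operatorname{gr}^L\mathscr Y$. Let $\mathfrak l$ be the Lie algebra which they generate.

**Proposition 5.1.** *The symbols in degree $r$ of the elements $Y^r_{ij}$, for $(i,j,r)\in\mathcal T$, span $\mathfrak l$.*

*Proof.* Besides the commutations in (R2), the leading terms of (R1)–(R5) give
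$$[h^r_{a;ij},h^s_{a;kl}]=J_{kj}h^{r+s}_{a;il}-J_{il}h^{r+s}_{a;kj}-(-1)^r\bigl(J_{ik}h^{r+s}_{a;jl}-J_{lj}h^{r+s}_{a;ki}\bigr),\tag{5.1}$$
$$[h^r_{a;ij},b^s_{a;kl}]=(-1)^r\delta_{jl}\sum_qJ_{iq}b^{r+s}_{a;kq}-\delta_{il}\sum_qb^{r+s}_{a;kq}J_{qj},\tag{5.2}$$
$$[h^r_{a+1;ij},b^s_{a;kl}]=J_{kj}b^{r+s}_{a;il}-(-1)^rJ_{ik}b^{r+s}_{a;jl},\tag{5.3}$$
$$[b^r_{a;ij},b^s_{a;kl}]=(-1)^rz^{r+s}_{a;jlki},\tag{5.4}$$
where $z^r_{a;jlki}=(J^{-1})_{jl}h^r_{a+1;ki}-(J_a^{-1}h_a^rJ_a^{-1})_{jl}J_{ki}$.

If $I_{a+1}=\{q\}$, then (R7) and (R8) give, with $\operatorname{Sym}$ now taken over $r,s$,
$$\begin{aligned}\operatorname{Sym}\,[[b^t_{a;qj},b^r_{a+1;kq}],b^s_{a+1;lq}]&=-\bigl((-1)^r+(-1)^s\bigr)\delta_{kl}\,b^{r+s+t}_{a;qj},\\ \operatorname{Sym}\,[[b^t_{a+1;jq},b^r_{a;qk}],b^s_{a;ql}]&=-\bigl((-1)^r+(-1)^s\bigr)\delta_{kl}\,b^{r+s+t}_{a+1;jq}.\end{aligned}\tag{5.5}$$

By (R6), the bracket $[b^r_{a;ij},b^s_{a+1;kl}]$ vanishes for $i\ne l$ and depends on $r,s$ only through $r+s$. Put $\pi_i=[b^r_{a;ij},b^s_{a+1;ki}]$. For $i\ne l$, applying $\operatorname{ad}h^0_{a+1;li'}$ to the vanishing bracket gives $(1+\delta_{i'l})J_{ii'}(\pi_l-\pi_i)=0$. Thus
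$$[b^r_{a;ij},b^s_{a+1;kl}]=\delta_{il}\cdot(\text{an element depending only on }j,\ k\text{ and }r+s).\tag{5.6}$$

*Step 1: $(h_a^r)^{\mathsf T}=-\phi(-1)^rh_a^r$.* Fix $r$, and put $\theta_a=h^r_a+\phi(-1)^r(h_a^r)^{\mathsf T}$. Antisymmetry of (5.1) with $s=0$ gives $J_{ik}\theta_{a;lj}=J_{lj}\theta_{a;ik}$. So $\theta_a=c_aJ_a$ for some $c_a\in\mathfrak l$. For odd $r$, transposition gives $c_a=0$.

For even $r$, we have $c_1=0$ by (R9), and
$$z^r_{a;jlki}+z^r_{a;ljik}=(J^{-1})_{jl}J_{ki}(c_{a+1}-c_a).$$
Take $j=l'$ and $i=k'$. The left side vanishes by (R9) if $r<2s_a$. If $r\ge2s_a$, it vanishes by antisymmetry of (5.4) with both superscripts equal to $r/2$. Hence every $c_a$ is zero.

*Step 2: $h_a^r=0$ for $r\ge p_a$, and $b_a^r=0$ for $r\ge s_a+p_a$.* We treat $h_1,b_1,h_2,b_2,\dots$ in turn. The claim for $h_1$ follows from (R10).

Consider $b_a$. If $\mu_a>1$, the claim follows from (5.2) with $i=l\ne j$. If $\mu_a=1$, then (5.2) reads $[h_a^r,b_a^s]=((-1)^r-1)b_a^{r+s}$. This covers everything except $b_a^{s_a+p_a}$ for even $\ell$.

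That element vanishes by (R10) if $a=1$. If $a>1$, use the second line of (5.5) with $a-1$ in place of $a$, with $k=l$, and with
$$t=s_a,\qquad r=s_{a-1},\qquad s=s_{a-1}+p_{a-1}.$$
Its left side is zero, and its right side is $\pm2b^{s_a+p_a}_{a;jq}$.

The claim for $h_{a+1}$ then follows from (5.4), since $p_{a+1}=s_a+(s_a+p_a)$.

*Step 3: longer brackets.* Filter $\mathfrak l$ by the number of $b$'s in a bracket. By (5.1)–(5.3), the associated graded Lie algebra is the sum of the span of the $h$'s and the subalgebra $\mathfrak n$ generated by the $b$'s. Let $\mathfrak b_a\subset\mathfrak n$ be the span of the images of the $b^r_{a;ij}$. We claim that
$$[\mathfrak b_a,\mathfrak b_c]=0\ \ (|a-c|\ne1),\qquad[[\mathfrak b_{a\pm1},\mathfrak b_a],\mathfrak b_a]=0,\qquad[\mathfrak b_a,[\mathfrak b_{a+1},[\mathfrak b_a,\mathfrak b_{a-1}]]]=0.\tag{5.7}$$

The first identity follows from (R2) and (5.4). For the second, take generators $x\in\mathfrak b_{a\pm1}$ and $y,y'\in\mathfrak b_a$, and note that $[[x,y],y']=[[x,y'],y]$. If the block shared by $x$ and $y$ has at least two indices, (5.6) lets us change the shared index so that $[x,y']=0$. Otherwise (5.6) lets us lower the superscripts of $y$ and $y'$ to $s_a$, and (5.5) gives zero.

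For the third, take generators $x\in\mathfrak b_{a-1}$, $y,y'\in\mathfrak b_a$ and $z\in\mathfrak b_{a+1}$. By the second identity, $[y',[z,[y,x]]]=[[y',z],[y,x]]$. If neither inner bracket vanishes, (5.6) lets us change the row index of $y'$, the column index of $y$, and both superscripts, so that $y=y'$. Then
$$2[[y,z],[y,x]]=(\operatorname{ad}y)^2[z,x]=0.$$

Now consider the brackets $[x_{c-1},[\dots,[x_{a+1},x_a]]]$ of generators $x_t\in\mathfrak b_t$, for $a<c$. Distant factors commute, so up to sign such a bracket can be assembled by starting at any $x_t$ and attaching neighbours on either side, in any order.

By (5.7) it therefore commutes with $\mathfrak b_t$ for $a\le t<c$. For other $t$, bracketing with $\mathfrak b_t$ gives zero or a longer bracket of the same kind. Hence these brackets span $\mathfrak n$.

By (5.6), we may fix all inner indices and take every superscript but that of $x_a$ to be minimal. The resulting brackets are the images of the elements $B^{(r+1)}_{c,a;ij}$. Steps 1 and 2 restrict the triples to $\mathcal T$. ∎

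### 5.2. The centralizer

The following description of $\mathfrak g^e$ is standard. We check it in our notation.

**Lemma 5.2.** *The elements $f^r_{ij}$, for $(i,j,r)\in\mathcal T$, form a basis of $\mathfrak g^e$. Those with $i,j$ in equal or adjacent blocks generate $\mathfrak g^e$.*

*Proof.* Let $V^a$ be the $\mathbb C[e]$-submodule generated by the $\xi_i$ with $i\in I_a$. For $i\in I_c$, $j\in I_a$ and $a\le c$, write
$$\langle\omega_i(-u),\,\cdot\,\rangle\,\omega_j(u)=\sum_r\psi_{ij}^r\,u^{d_i+d_j-1-r}.$$
By (4.1), this operator commutes with $e$ modulo $u^{p_a}$. So $\psi^r_{ij}$ commutes with $e$ for $d_i-d_j\le r<d_i+d_j$. It sends $\xi_l$ to $\eta_cJ_{il}e^{r-d_i+d_j}\xi_j$. These maps therefore form a basis of $\operatorname{Hom}_{\mathbb C[e]}(V^c,V^a)$.

With $*$ denoting the adjoint, we have $f^r_{ij}=(\psi^r_{ij})^*-\psi^r_{ij}$. When $a=c$ we also have $(\psi^r_{ij})^*=\phi(-1)^r\psi^r_{ji}$. This proves the first assertion.

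For $a<b<c$ and $k\in I_b$, composing these maps gives $[f^r_{ik},f^s_{k'j}]=\pm f^{r+s}_{ij}$, where $r=d_i-d_k$ and $d_k-d_j\le s<d_k+d_j$. The second assertion follows. ∎

### 5.3. Proofs of the main results

*Proof of Theorem A.* Give $U(\mathfrak p)$ the grading inherited from $\mathfrak g=\bigoplus\mathfrak g_r$. An element of degree at most $r+1$ has no graded component above $r$, and its component in $U(\mathfrak p)_r$ lies in $\mathfrak g_r+\mathbb C$. By Proposition 4.4, $\Phi$ therefore induces a homomorphism
$$\operatorname{gr}^L\Phi:\operatorname{gr}^L\mathscr Y\to U(\mathfrak p)$$
which sends $\mathfrak l$ into $\mathfrak p\oplus\mathbb C$. Dropping the scalar gives a Lie algebra homomorphism $\mathfrak l\to\mathfrak p$. By Lemma 4.1, it sends
$$h^r_{a;ij}\mapsto\eta_af^r_{ij},\qquad(b^r_aJ_a)_{ij}\mapsto\eta_af^r_{ij}.$$

Its image contains $\mathfrak g^e$, by Lemma 5.2. On the other hand, Proposition 5.1 gives $\dim\mathfrak l\le|\mathcal T|=\dim\mathfrak g^e$. Hence the symbols of the $Y^r_{ij}$ form a basis of $\mathfrak l$, and $\operatorname{gr}^L\Phi$ sends them to a basis of $\mathfrak g^e$ up to added scalars.

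The ordered monomials in these symbols span $\operatorname{gr}^L\mathscr Y$, and their images are linearly independent by the PBW theorem for $U(\mathfrak p)$. It follows that the ordered monomials in the $Y^r_{ij}$ form a basis of $\mathscr Y$, and that $\Phi$ is injective.

Let $W_d$ be the space of elements of $W$ of degree at most $d$, that is, of Kazhdan degree at most $2d$. Commutators lower degree by one, so $\Phi(B^{(r)}_{c,a;ij})\in W_r$. Thus $\Phi(\mathrm F_d\mathscr Y)\subseteq W_d$.

The element $Y_{ij}^r$ lies in $\mathrm F_{r+1}\mathscr Y$. By (W1) and Lemma 5.2, the number of ordered monomials in the $Y^r_{ij}$ with $\sum(r+1)\le d$ equals $\dim W_d$. Hence $\Phi(\mathrm F_d\mathscr Y)=W_d$ for all $d$, which proves the theorem. ∎

*Proof of Corollary B.* The natural map from the center of $U(\mathfrak g)$ to the center of $W$ is an isomorphism [Pr07, footnote to Question 5.1]. It preserves degrees, because a nonzero invariant polynomial has nonzero restriction to a Slodowy slice. The basic invariants of $\mathfrak{so}_{2m}$ have degrees $2,4,\dots,2m-2$ and $m$. Now apply Theorem A. ∎
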